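\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the $\frac1H$-variation formula for divergence integrals
with respect to fractional Brownian motion with $H<\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Essaky and Nualart: if $B$ is a
fractional Brownian motion with Hurst parameter $H<\frac12$, then the divergence
integral $\int_0^t u_s\delta B_s$ has $\frac1H$-variation $e_H\int_0^T|u_s|^{1/H}ds$
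in $L^1(\Omega)$, where $e_H=\E|B_1|^{1/H}$. We bound the asymptotic variation by a
norm of $u$ which involves no regularity in time, and this reduces the theorem to the
case of step processes. Two of the original assumptions are not needed, and the
H\"older conditions are replaced by the finiteness of one integral. The argument also
covers $d$-dimensional fractional Brownian motion.
\end{abstract}

\noindent{\small\textbf{Key words:} Fractional Brownian motion, Malliavin calculus,
divergence integral, power variation.}

\section{Introduction}

A fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$ is a centered
Gaussian process $B$ such that $B_0=0$ and $\E|B_t-B_s|^2=|t-s|^{2H}$. It goes back to
Kolmogorov \cite{Ko} and to Mandelbrot and Van Ness \cite{MN}. Unless $H=\frac12$ it is
not a semimartingale. Integrals with respect to $B$ are therefore built either path by
path, following Young \cite{Yo} and Lyons \cite{Ly}, or through the divergence operator
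of Malliavin calculus, as in Decreusefond and \"Ust\"unel \cite{DU} and Al\`os, Mazet
and Nualart \cite{AMN}. We deal with the second construction.

For a process $X$ on $[0,T]$, put
\[
V_n(X)=\sum_{i=0}^{n-1}|X_{(i+1)T/n}-X_{iT/n}|^{\frac1H}.
\]
The limit of $V_n(X)$ in $L^1(\Omega)$, when it exists, is called the
$\frac1H$-variation of $X$. For the fBm itself, scaling and the ergodic theorem give
the classical result (see Rogers \cite{Ro})
\begin{equation}\label{erg}
V_n(B)\overset{L^1(\Omega)}{\longrightarrow}e_HT,\qquad e_H=\E|B_1|^{\frac1H}.
\end{equation}
Guerra and Nualart \cite{GN} showed that, for $H>\frac12$, the divergence integral
$X_t=\int_0^tu_s\delta B_s$ has $\frac1H$-variation $e_H\int_0^T|u_s|^{1/H}ds$. The
same formula for $H<\frac12$ is the main theorem of Essaky and Nualart
\cite[Theorem 4.1]{EN}. Their proof starts from estimates on the Volterra kernel of the
fBm. It then freezes $u$ on each interval of the partition, controls the resulting
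errors by means of H\"older conditions and a pointwise bound on $D_su_t$, and finds the
limit with the help of two nested partitions.

The purpose of this paper is to give a simpler proof, under weaker assumptions. When
$H<\frac12$, the variance of a Wiener integral is a double integral of the squared
increments of the integrand. For an integrand $u\1_I$, where $I$ is an interval, this
double integral is the sum of a part over $I\times I$ and a boundary part. As $I$ runs
over the partition, the squares $I\times I$ shrink to the diagonal, so their total
contribution tends to zero. The boundary parts depend only on the size of $u$. Hence
$\limsup_n\E V_n(X)$ is controlled by a norm which involves no regularity in time
(Theorem \ref{bound}). It is then enough to treat step processes, for which the formula
follows from \eqref{erg}.

The reduction to step processes is the method of \cite{GN} for $H>\frac12$. It was also
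used for fractional martingales by Hu, Nualart and Song \cite[Theorem 2.6]{HNS}, with a
mixed norm of the same type as ours. The double integral formula is taken from Bardina
and Jolis \cite{BJ}, and we apply the inequalities of Meyer and Minkowski as in
\cite{EN}. Our contribution is the observation above, which makes this method work for
divergence integrals with $H<\frac12$. No result of \cite{EN}, \cite{GN} or \cite{HNS}
is used in the proofs.

The paper is organized as follows. Section 2 fixes the notation and lists the standard
facts that we quote. The estimate is proved in Section 3 and the main theorem in
Section 4. Section 5 extends it to a $d$-dimensional fBm.

\section{Elements of Malliavin calculus}

From now on $H<\frac12$ and $p=\frac1H>2$. The underlying $\sigma$-field is generated
by $B$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Functions on $[0,T]$ are
extended by zero to $\R$.

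Let $\HH$ be the completion of the step functions on $[0,T]$ for the inner product
$\langle\1_{[0,s]},\1_{[0,t]}\rangle_\HH=\E(B_sB_t)$, and let $B(\varphi)$ be the
Wiener integral of $\varphi\in\HH$. Since $|x^{2H}-y^{2H}|\le|x-y|^{2H}$ for
$x,y\ge0$, we have
\begin{equation}\label{cov}
|\langle\1_{[0,t]},\1_{[a,b]}\rangle_\HH|
=\tfrac12\left|b^{2H}-a^{2H}-|b-t|^{2H}+|a-t|^{2H}\right|\le(b-a)^{2H}.
\end{equation}
For $(s,t)\in\R^2$, set
\[
J\varphi(s,t)=\varphi(t)-\varphi(s),\qquad
\mu(ds,dt)=\tfrac12H(1-2H)|t-s|^{2H-2}\,ds\,dt.
\]
It is known that $\HH$ is a fractional Sobolev space (see \cite{BJ}), namely
\begin{equation}\label{iso}
\HH=\{\varphi\in L^2([0,T]):J\varphi\in L^2(\mu)\},\qquad
\|\varphi\|_\HH=\|J\varphi\|_{L^2(\mu)}.
\end{equation}
Let $I=[a,b]$, and let $\varphi$ take values in a normed space. Integrating out the
variable which lies outside $I$, we get
\begin{equation}\label{split}
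\int_{\R^2}\|J(\varphi\1_I)\|^2d\mu=\int_{I\times I}\|J\varphi\|^2d\mu
+H\int_a^b\|\varphi(s)\|^2\left[(s-a)^{2H-1}+(b-s)^{2H-1}\right]ds.
\end{equation}
For $\varphi=1$ this equals $(b-a)^{2H}$. By polarization, this verifies the equality
of norms in \eqref{iso} for step functions.

Let $\mathcal S$ be the space of random variables $F=f(B_{\tau_1},\dots,B_{\tau_k})$,
where $f$ is smooth and bounded together with all its derivatives. The derivative of
$F$ is
\[
DF=\sum_{l=1}^k\partial_lf(B_{\tau_1},\dots,B_{\tau_k})\1_{[0,\tau_l]},
\]
and $\D^{1,p}$ is the closure of $\mathcal S$ for the norm
$\|F\|_{1,p}=(\E|F|^p+\E\|DF\|_\HH^p)^{1/p}$. The space $\D^{1,p}(V)$ of random
variables with values in a Hilbert space $V$ is defined in the same way. The adjoint of
$D$ is the divergence $\delta$, and we write $\int_0^tu_s\delta B_s=\delta(u\1_{[0,t]})$.

We quote three facts from \cite[Sections 1.3 and 1.5]{Nu}. The first one is Meyer's
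inequality
\begin{equation}\label{meyer}
\|\delta(u)\|_p\le C_p\|u\|_{\D^{1,p}(\HH)},\qquad u\in\D^{1,p}(\HH).
\end{equation}
The second one is the product rule
\begin{equation}\label{prod}
\delta(F\varphi)=FB(\varphi)-\langle DF,\varphi\rangle_\HH,
\qquad F\in\mathcal S,\ \varphi\in\HH.
\end{equation}
Finally, if $F\in\D^{1,2}$ and $\|F\|_{1,p}<\infty$, then $F\in\D^{1,p}$.

\section{An estimate for the variation of divergence integrals}

Fix $r\in(p,\infty)$. In this section, $C$ denotes a constant depending only on $H$,
$r$ and $T$. We consider the following condition on a measurable process
$u=\{u_t,t\in[0,T]\}$.

\medskip
\noindent\textbf{Hypothesis (B)} \textit{The process $u$ belongs to
$L^r([0,T];\D^{1,p})$, and the measure
\[
m_u(ds,dt)=\|u_t-u_s\|_{1,p}^2\,\mu(ds,dt)
\]
is finite on $[0,T]^2$.}

\medskip
These processes form a vector space, on which we use the norm
\[
\nn{u}=\left(\int_0^T\|u_s\|_{1,p}^r\,ds\right)^{1/r}.
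\]

\begin{lemma}\label{lem}
Let $u$ satisfy Hypothesis {\rm(B)}, and let $I\subset[0,T]$ be an interval of length
$h$. Then $u\1_I\in\D^{1,p}(\HH)$ and
\begin{equation}\label{one}
\E|\delta(u\1_I)|^p\le C\,m_u(I\times I)^{\frac p2}
+C\,h^{1-\frac pr}\left(\int_I\|u_s\|_{1,p}^r\,ds\right)^{\frac pr}.
\end{equation}
\end{lemma}

\begin{proof}
Set $G=J(u\1_I)$. We use \eqref{split} with the norm $\|\cdot\|_{1,p}$, and apply
H\"older's inequality with exponents $\frac r2$ and $\frac r{r-2}$ to its last term.
Since $r>\frac1H$ means that $(1-2H)\frac r{r-2}<1$, we obtain
\begin{equation}\label{G}
\|G\|_{L^2(\mu;\D^{1,p})}^2\le m_u(I\times I)
+C\,h^{2H-\frac2r}\left(\int_I\|u_s\|_{1,p}^r\,ds\right)^{\frac2r}.
\end{equation}
As $p\ge2$, Minkowski's inequality shows that $L^2(\mu;\D^{1,p})$ is continuously
included in $\D^{1,p}(L^2(\mu))$: apply it to a simple function and to its derivative,
and extend by density. In particular $G\in L^2(\mu)$ almost surely. By \eqref{iso}, it
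follows that $u\1_I\in\HH$ and $u\1_I=J^*G$, where $J^*:L^2(\mu)\to\HH$ is the adjoint
of the isometry $J$. The operator $J^*$ is a deterministic contraction, so it maps
$\D^{1,p}(L^2(\mu))$ contractively into $\D^{1,p}(\HH)$. Therefore
$u\1_I\in\D^{1,p}(\HH)$, and \eqref{meyer} gives
$\|\delta(u\1_I)\|_p\le C\|G\|_{L^2(\mu;\D^{1,p})}$. Raising \eqref{G} to the power
$\frac p2$ yields \eqref{one}.
\end{proof}

In the rest of the paper $h=T/n$, $t_i=ih$, $I_i=[t_i,t_{i+1})$ and
$\Delta_iB=B_{t_{i+1}}-B_{t_i}$, for $0\le i\le n-1$. The measure $m_u$ does not appear
in the next bound, and this is the key to the proof.

\begin{theorem}\label{bound}
If $u$ satisfies Hypothesis {\rm(B)}, then
\[
\limsup_{n\to\infty}\ \sum_{i=0}^{n-1}\E|\delta(u\1_{I_i})|^p\le C\,\nn{u}^p.
\]
\end{theorem}

\begin{proof}
Sum \eqref{one} over the intervals $I_i$. By H\"older's inequality, the second terms
add up to at most $CT^{1-p/r}\nn{u}^p$. For the first terms, note that the squares
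$I_i\times I_i$ are disjoint and that $\frac p2\ge1$. Hence
\[
\sum_{i=0}^{n-1}m_u(I_i\times I_i)^{\frac p2}
\le m_u\big(\{(s,t)\in[0,T]^2:|t-s|\le h\}\big)^{\frac p2}.
\]
This tends to zero, because $m_u$ is finite and gives no mass to the diagonal.
\end{proof}

\section{The $\frac1H$-variation of divergence integrals}

We first recall the assumption of \cite[Theorem 4.1]{EN}, under its original name.

\medskip
\noindent\textbf{Hypothesis (A.3)} \textit{The process $u$ belongs to $\D^{1,2}(\HH)$
and has the following properties.
\begin{itemize}
\item[(i)] $u_t$ is bounded in $L^q(\Omega)$ for some $q>p$, and $Du_t$ is bounded in
$L^p(\Omega;\HH)$.
\item[(ii)] There are $\alpha_1,\alpha_2\in(0,\frac12)$, $\gamma>\frac12-H$ and $L>0$
such that, for $0<s\le t\le T$,
\[
\|u_t-u_s\|_p\le Ls^{-\alpha_1}(t-s)^\gamma,\qquad
\|Du_t-Du_s\|_{L^p(\Omega;\HH)}\le Ls^{-\alpha_2}(t-s)^\gamma.
\]
\item[(iii)] There are $\alpha_3\in(0,2H)$ and $K>0$ such that
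$\sup_s\|D_su_t\|_p\le Kt^{-\alpha_3}$ for $0<t\le T$.
\end{itemize}}

\begin{theorem}\label{main}
Let $u$ satisfy Hypothesis {\rm(A.3)} or, more generally, Hypothesis {\rm(B)} for some
$r>\frac1H$. Set $X_t=\int_0^tu_s\delta B_s$. Then, as $n$ tends to infinity,
\[
V_n(X)\overset{L^1(\Omega)}{\longrightarrow}e_H\int_0^T|u_s|^{\frac1H}ds.
\]
\end{theorem}

\begin{proof}
Define the random variables
\[
N_n(u)=\left(\sum_{i=0}^{n-1}|\delta(u\1_{I_i})|^p\right)^{1/p},\qquad
N(u)=\left(e_H\int_0^T|u_s|^pds\right)^{1/p}.
\]
Both satisfy the triangle inequality in $u$, and $N_n(u)^p=V_n(X)$. For nonnegative
random variables in $L^p(\Omega)$, convergence in $L^p(\Omega)$ is equivalent to
convergence of the $p$th powers in $L^1(\Omega)$. Thus we have to prove that
\begin{equation}\label{goal}
\lim_{n\to\infty}\|N_n(u)-N(u)\|_p=0.
\end{equation}

\noindent\textit{Step 1.} We check that (A.3) implies (B). By (i), $u_t$ is bounded in
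$\D^{1,p}$. By (ii), $\|u_t-u_s\|_{1,p}\le Cs^{-\alpha}(t-s)^\gamma$ for $0<s\le t$,
where $\alpha=\max(\alpha_1,\alpha_2)$. So $t\mapsto u_t$ is bounded and continuous on
$(0,T]$, and it belongs to $L^r([0,T];\D^{1,p})$ for every $r$. Moreover, since
$\alpha<\frac12$ and $\gamma>\frac12-H$,
\[
m_u([0,T]^2)\le C\int_0^Ts^{-2\alpha}ds\int_0^Tx^{2\gamma+2H-2}dx<\infty.
\]

\noindent\textit{Step 2.} We prove \eqref{goal} for a step process
$v=\sum_{j=1}^\ell F_j\1_{U_j}$, where $F_j\in\mathcal S$, $U_j=[s_{j-1},s_j)$ and
$0=s_0<\dots<s_\ell=T$. Such a process satisfies (B), because $\1_{U_j}\in\HH$. In this
step, $C$ may depend on $v$. By \eqref{prod},
\[
\delta(v\1_{I_i})=\sum_{j=1}^\ell F_jB(\1_{I_i\cap U_j})
-\sum_{j=1}^\ell\langle DF_j,\1_{I_i\cap U_j}\rangle_\HH .
\]
By \eqref{cov}, the second sum is bounded by $Ch^{2H}$. The first sum equals
$v_{t_i}\Delta_iB$ unless some $s_j$ is interior to $I_i$. This happens for at most
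$\ell$ indices $i$, and then the difference has norm at most $Ch^H$ in $L^p(\Omega)$.
Consequently,
\begin{equation}\label{err}
\sum_{i=0}^{n-1}\E|\delta(v\1_{I_i})-v_{t_i}\Delta_iB|^p\le C(nh^2+\ell h)
\longrightarrow0.
\end{equation}
Next, let $k$ be the number of points $t_i$ in $U_j$, so that $k/n\to|U_j|/T$. By
self-similarity and stationarity of the increments, $\sum_{t_i\in U_j}|\Delta_iB|^p$
has the law of $\frac knV_k(B)$. By \eqref{erg}, it converges in $L^1(\Omega)$ to the
constant $e_H|U_j|$. Since the $F_j$ are bounded,
\begin{equation}\label{step}
\sum_{i=0}^{n-1}|v_{t_i}\Delta_iB|^p
=\sum_{j=1}^\ell|F_j|^p\sum_{t_i\in U_j}|\Delta_iB|^p
\overset{L^1(\Omega)}{\longrightarrow}N(v)^p.
\end{equation}
Now \eqref{goal} for $v$ follows from \eqref{err}, \eqref{step} and the triangle
inequality.

\medskip
\noindent\textit{Step 3.} Let $u$ satisfy (B), and let $v$ be a step process as above.
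We have
\[
|N_n(u)-N(u)|\le N_n(u-v)+|N_n(v)-N(v)|+N(u-v).
\]
We apply Theorem \ref{bound} to the first term, Step 2 to the second one and H\"older's
inequality to the third one. This gives
\[
\limsup_{n\to\infty}\|N_n(u)-N(u)\|_p\le C\,\nn{u-v},
\]
where $C$ depends only on $H$, $r$ and $T$. Since $\mathcal S$ is dense in $\D^{1,p}$,
the step processes are dense in $L^r([0,T];\D^{1,p})$. The right-hand side can thus be
made arbitrarily small, and the proof is complete.
\end{proof}

\begin{remark}
Condition {\rm(iii)} of {\rm(A.3)} has not been used, and in {\rm(i)} we only needed
$q=p$. Hypothesis {\rm(B)} also allows integrands with jumps at fixed times.
\end{remark}

\section{Extension to a $d$-dimensional fBm}

Let $B=(B^{(1)},\dots,B^{(d)})$ have independent components, each of them an fBm with
parameter $H$, and let the elements of $\mathcal S$ depend on all the components. We
denote by $D^{(k)}$, $\delta^{(k)}$ and $\D_k^{1,p}$ the derivative, the divergence and
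the Sobolev space relative to $B^{(k)}$. Freezing the other components, we see that
\eqref{meyer} and \eqref{prod} hold for each $k$, and hence so does Theorem
\ref{bound}. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm
and inner product.

\begin{theorem}
Let $u=(u^{(1)},\dots,u^{(d)})$, where each $u^{(k)}$ satisfies Hypothesis {\rm(B)}
relative to $\D_k^{1,p}$. Set $X_t=\sum_{k=1}^d\int_0^tu_s^{(k)}\delta B_s^{(k)}$. Then
$V_n(X)$ converges in $L^1(\Omega)$ to $e_H\int_0^T|u_s|^{1/H}ds$.
\end{theorem}

\begin{proof}
We follow Steps 2 and 3 with $\delta=\sum_k\delta^{(k)}$ and $F_j\in\mathcal S^d$,
applying Theorem \ref{bound} and the estimate \eqref{err} to each component. Only
\eqref{step} needs a further argument. It suffices to show that, for an interval
$U\subset[0,T]$ and a bounded random vector $F$,
\[
M_n(F):=\Big(\sum_{t_i\in U}|\langle F,\Delta_iB\rangle|^p\Big)^{1/p}
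\overset{L^p(\Omega)}{\longrightarrow}(e_H|U|)^{1/p}|F|.
\]
If $F$ is deterministic, then $\langle F,B\rangle$ is $|F|$ times a one-dimensional
fBm, and this was shown in Step 2. The claim follows when $F$ takes finitely many
values. It extends to every bounded $F$ by uniform approximation, because
$\|M_n(F)-M_n(F')\|_p\le C\|F-F'\|_\infty$ with $C$ independent of $n$.
\end{proof}

If $\nu$ is the standard Gaussian measure on $\R^d$, then
$\int|\langle x,\xi\rangle|^{1/H}\nu(d\xi)=e_H|x|^{1/H}$. In view of Step 1, we
therefore recover \cite[Theorem 5.1]{EN} as well.

\end{document}
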